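\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\la{{\langle}}
\def\ra{{\rangle}}
\def\sph{{\mathbb{S}^{d-1}}}
\def\d{{\mathrm{d}}}
\def\kb{{\mathbf k}}
\def\CA{{\mathcal A}}
\def\CE{{\mathcal E}}
\def\CH{{\mathcal H}}
\def\CP{{\mathcal P}}
\def\CR{{\mathcal R}}
\def\CV{{\mathcal V}}
\def\BB{{\mathbb B}}
\def\RR{{\mathbb R}}
\def\VV{{\mathbb V}}

\begin{document}

\title[Orthogonal bases for quadrics of revolution]
{Orthogonal Bases for Quadrics of Revolution without Counting Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give one short proof of the two theorems of Olver and Xu that provide orthogonal
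polynomial bases on a quadric of revolution and in the solid that it bounds. A single identity
between spaces of functions shows both that the proposed basis consists of polynomials of the
right degree and that it is complete. The proof computes no dimension and distinguishes no cases.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the orthogonal structure of the surface $\|x\| = |\phi(t)|$ and of the solid
$\|x\| \le |\phi(t)|$, where $(x,t) \in \RR^d \times \RR$, $d \ge 2$, and $\phi^2$ is a polynomial
of degree at most two. The choices
$$
  \phi(t)^2 = 1, \qquad t, \qquad t^2, \qquad 1-t^2, \qquad t^2 \pm \rho^2
$$
give the cylinder, the paraboloid, the cone, the sphere and the hyperboloids. The main result of
Olver and Xu \cite[Theorems 4.3 and 5.1]{OX} is that, for weights that separate in $t$ and
$x/\phi(t)$, the functions
\begin{equation}\label{eq:intro}
   q_{n-m}^{(m)}(t)\, \phi(t)^m P_\ell^m\left(\frac{x}{\phi(t)}\right), \qquad 0 \le m \le n,
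\end{equation}
form an orthogonal basis of the orthogonal polynomials of degree $n$. Here the $q_j^{(m)}$ are
orthogonal polynomials of one variable, and the $P_\ell^m$ are spherical harmonics for the surface
and orthogonal polynomials on the unit ball for the solid.

In two variables this construction goes back to Agahanov \cite{Ag} and Koornwinder \cite{K}; see
\cite[\S 2.6.1]{DX}. To justify it one has to show that the functions \eqref{eq:intro} are
polynomials of degree $n$, that they are orthogonal, and that there are enough of them.
Orthogonality is a matter of separating variables, and we prove it as in \cite{OX}. The other two
points are usually handled separately, and once for each type of domain. For the solid,
polynomiality is checked according to whether $\phi$ is linear or a square root. Completeness is
obtained by comparing the number of functions with the dimension of the space, as is written out in
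\cite[Proposition 3.1]{X1} and, for more general solids, in \cite[Theorem 3.1]{X2}. On the surface
this requires the dimension of the polynomials modulo the quadric
\cite[Proposition 4.1 and Corollary 4.2]{OX}, the dimension of the spherical harmonics, and a
binomial sum. The recent extension in \cite[Sections 3 and 7]{X3} retains the two cases for $\phi$
and the separate treatment of solids and surfaces.

We replace all of these steps by one observation. Put $x = \phi(t)u$. In a polynomial of degree at
most $n$, a monomial of degree $m$ in $u$ has its coefficient in the space $\phi^m \Pi_{n-m}$, where
$\Pi_j$ denotes the polynomials of degree at most $j$ in $t$. This space can only grow when $m$ is
lowered by two. Passing from monomials in $u$ to orthogonal polynomials in $u$, or back, lowers
degrees only in steps of two, so it leaves the span unchanged. One inclusion in the resulting
identity is polynomiality and the other is completeness. The argument uses only the central symmetry
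of the set in which $u$ varies, so the surface and the solid are covered together. The saving is
greatest for the surface, since for the solid alone the count is short.

The closest precedent that we know is due to Yao, Fasondini and Olver \cite[Theorem 2.2]{YFO}. They
work on planar domains, allow $\phi$ or $\phi^2$ to have any degree, and prove that the
Koornwinder-type polynomials span by expanding each monomial in them. The idea of spanning directly
is thus already present there. What we add is its formulation as a degree-by-degree identity over an
arbitrary symmetric cross-section, and the resulting common proof of the two theorems.

Section 2 contains two classical facts about the cross-section, with their proofs. The identity and
the general basis theorem are established in Section 3. The theorems for the surface and for the
solid are read off in Sections 4 and 5. Statements of \cite{OX} are quoted and numbered as in its
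arXiv version.

\section{Preliminary}

For a subset $X$ of a Euclidean space, $\Pi_n(X)$ denotes the space of restrictions to $X$ of real
polynomials of degree at most $n$, with $\Pi_{-1}(X) = \{0\}$. When these spaces carry an inner
product, the space $\CV_n(X)$ of orthogonal polynomials of degree $n$ is the orthogonal complement of
$\Pi_{n-1}(X)$ in $\Pi_n(X)$. As in \cite[Section 2]{OX}, a weight function is nonnegative and has
finite moments and a positive integral.

\begin{defn}
A symmetric cross-section is a Borel set $U = -U \subset \RR^d$ with a probability measure $\nu$
that has finite moments, is invariant under $u \mapsto -u$, and makes $\int_U fg\, \d\nu$ an inner
product on every $\Pi_m(U)$.
\end{defn}

We need two examples. One is the unit sphere $\sph$ with $\d\nu = \d\sigma/\omega_d$, where $\sigma$
is the surface measure and $\omega_d = \sigma(\sph)$. The other is the unit ball $\BB^d$ with
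$\d\nu = w_2(u)\,\d u$, where $w_2(u) = w_2(-u)$ is a weight function of integral one; here the form
is definite because a nonzero polynomial vanishes only on a null set.

Let $\CP_m$ be the span of the monomials $u^\alpha$ with $|\alpha| = m$, regarded as functions on
$U$. Spaces with a negative index are $\{0\}$. The first fact is the familiar parity of orthogonal
polynomials for a symmetric measure.

\begin{lem}\label{lem:parity}
On a symmetric cross-section, for every $m \ge 0$,
$$
   \CP_m + \CP_{m-2} + \CP_{m-4} + \cdots = \CV_m(U) + \CV_{m-2}(U) + \CV_{m-4}(U) + \cdots.
$$
\end{lem}

\begin{proof}
Call the left-hand side $\CE_m$. Then $\Pi_m(U) = \CE_m + \CE_{m-1}$ and
$\Pi_{m-1}(U) = \CE_{m-2} + \CE_{m-1}$. Both sums are orthogonal, since odd polynomials have integral
zero. Hence $\CV_m(U)$ is the orthogonal complement of $\CE_{m-2}$ in $\CE_m$, and the claim follows
by induction.
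\end{proof}

The second fact serves only to recognize the spaces $\CV_m(\sph)$. Let $\CH_m^d$ be the space of
homogeneous harmonic polynomials of degree $m$ on $\RR^d$; they are determined by their restrictions
to $\sph$. We include the textbook proof (cf. \cite[Chapter 5]{ABR}).

\begin{lem}\label{lem:harmonic}
For the measure $\sigma/\omega_d$ we have $\CV_m(\sph) = \CH_m^d$.
\end{lem}

\begin{proof}
The map $g \mapsto \Delta[(1-\|u\|^2) g]$ takes the polynomials of degree at most $m-2$ into
themselves. It is injective by the maximum principle, hence onto. So for $p$ of degree at most $m$
there is such a $g$ for which $p - (1-\|u\|^2) g$ is harmonic. The homogeneous parts of a harmonic
polynomial are harmonic, and thus $\Pi_m(\sph) = \CH_0^d + \cdots + \CH_m^d$. This sum is orthogonal,
because Green's identity gives $(j-k) \int_\sph YZ\, \d\sigma = 0$ for $Y \in \CH_j^d$ and
$Z \in \CH_k^d$.
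\end{proof}

\section{Quadratic sets with a symmetric cross-section}

\begin{defn}\label{def:Omega}
Let $S \subset \RR$ be a nonempty open set, and let $\phi: S \to \RR$ be a continuous function whose
square is a nonzero polynomial of degree at most $2$. For a symmetric cross-section $(U,\nu)$, set
$$
   \Omega = \{ (\phi(t) u, t) : u \in U, \ t \in S \} \subset \RR^{d+1}.
$$
\end{defn}

This includes both types of $\phi$ in \cite[Definition 3.1]{OX}, as well as the double cone, for
which $\phi(t) = t$ changes sign. A function $f$ on $\Omega$ is determined by the function
$f(\phi(t)u,t)$ on $U \times S$, and we identify the two. If $\CR$ is a space of functions of $t$ and
$\CA$ is a space of functions of $u$, then $\CR \cdot \CA$ stands for the span of the products
$r(t)a(u)$ with $r \in \CR$ and $a \in \CA$.

\begin{prop}\label{prop:span}
Fix $n \ge 0$ and let $\CR_m = \phi^m\, \Pi_{n-m}$ for $0 \le m \le n$. Then
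\begin{equation}\label{eq:span}
   \Pi_n(\Omega) = \sum_{m=0}^n \CR_m \cdot \CV_m(U).
\end{equation}
\end{prop}

\begin{proof}
Since $x^\alpha t^j = \phi(t)^{|\alpha|} t^j u^\alpha$, we have
$\Pi_n(\Omega) = \sum_{m=0}^n \CR_m \cdot \CP_m$. Since $\phi^2 \in \Pi_2$, we have
$\CR_m \subset \CR_{m-2}$ for $2 \le m \le n$. Therefore, for any spaces $\CA_0,\ldots,\CA_n$ of
functions on $U$,
$$
  \sum_{m=0}^n \CR_m \cdot \CA_m = \sum_{m=0}^n \CR_m \cdot (\CA_m + \CA_{m-2} + \CA_{m-4} + \cdots),
$$
each added term $\CR_m \cdot \CA_{m-2i}$ being contained in $\CR_{m-2i} \cdot \CA_{m-2i}$. By
Lemma \ref{lem:parity}, the right-hand side is the same for $\CA_m = \CP_m$ and for
$\CA_m = \CV_m(U)$.
\end{proof}

Now let $v$ be a weight function on $S$ and define
\begin{equation}\label{eq:ip}
   \la f, g \ra = \int_S \int_U f(\phi(t) u, t)\, g(\phi(t) u, t) \, \d\nu(u)\, v(t)\, \d t.
\end{equation}
For polynomials the integral converges absolutely, as $|\phi(t)| \le C(1+|t|)$. Because $\phi$ has at
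most two zeros, $\phi^{2m} v$ is again a weight function on $S$; let $q_j^{(m)}$ be its orthogonal
polynomial of degree $j$, in any normalization. Let $\{P_\ell^m\}_\ell$ be any orthonormal basis of
$\CV_m(U)$, and define functions on $U \times S$ by
$$
   F_{m,\ell}^n = q_{n-m}^{(m)}(t)\, \phi(t)^m P_\ell^m(u), \qquad 0 \le m \le n.
$$

\begin{thm}\label{thm:main}
The form \eqref{eq:ip} is an inner product on every $\Pi_n(\Omega)$. For each $n$, the functions
$F_{m,\ell}^n$ belong to $\Pi_n(\Omega)$ and form an orthogonal basis of $\CV_n(\Omega)$. Moreover,
\begin{equation}\label{eq:orth}
  \la F_{m,\ell}^n, F_{m',\ell'}^{n'} \ra = h_m^n\, \delta_{n,n'} \delta_{m,m'} \delta_{\ell,\ell'},
  \qquad h_m^n = \int_S \big[q_{n-m}^{(m)}\big]^2 \phi^{2m} v \, \d t > 0.
\end{equation}
\end{thm}

\begin{proof}
By Fubini's theorem,
$$
  \la F_{m,\ell}^n, F_{m',\ell'}^{n'} \ra
    = \int_U P_\ell^m P_{\ell'}^{m'} \, \d\nu \,
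      \int_S q_{n-m}^{(m)}\, q_{n'-m'}^{(m')}\, \phi^{m+m'} v \, \d t.
$$
The first factor is $\delta_{m,m'}\delta_{\ell,\ell'}$, and for $m = m'$ the second is
$h_m^n \delta_{n,n'}$. This is \eqref{eq:orth}. As $q_0^{(m)}, \ldots, q_{n-m}^{(m)}$ span
$\Pi_{n-m}$, the identity \eqref{eq:span} says that the span of the $F_{m,\ell}^k$ with $k \le n$ is
exactly $\Pi_n(\Omega)$. By \eqref{eq:orth}, the form is then positive definite on this space and
these functions are an orthogonal basis of it. Those with $k \le n-1$ span $\Pi_{n-1}(\Omega)$, so
those with $k = n$ span its orthogonal complement.
\end{proof}

The dimension, which is an input in the usual argument, is now a consequence.

\begin{cor}\label{cor:dim}
$\dim \CV_n(\Omega) = \sum_{m=0}^n \dim \CV_m(U) = \dim \Pi_n(U)$.
\end{cor}

\section{Orthogonal structure on the surface of revolution}

With $U = \sph$, the set $\Omega$ is the surface
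$$
   \partial\VV^{d+1} = \{ (x,t) : \|x\| = |\phi(t)|, \ t \in S \}.
$$
Let $w \ge 0$ be such that $|\phi|^{d-1} w$ is a weight function on $S$. The inner product of
\cite{OX}, as given by formula (4.1) there, is
\begin{equation}\label{eq:ipw}
  \la f, g \ra_w = c_w \int_S \int_\sph (fg)(\phi(t)\xi, t) \, \d\sigma(\xi)\,
      |\phi(t)|^{d-1} w(t) \, \d t,
\end{equation}
with $c_w$ chosen so that $\la 1,1 \ra_w = 1$. Let $q_j^{(m)}$ be an orthogonal polynomial of degree
$j$ for $|\phi|^{2m+d-1} w$ on $S$, and let $\{Y_\ell^m\}_\ell$ be a basis of $\CH_m^d$ that is
orthonormal for $\sigma/\omega_d$. Put
$$
  S_{m,\ell}^n(x,t) = q_{n-m}^{(m)}(t)\, \phi(t)^m Y_\ell^m\left(\frac{x}{\phi(t)}\right)
     = q_{n-m}^{(m)}(t)\, Y_\ell^m(x).
$$

\begin{thm}[{\cite[Theorem 4.3]{OX}}]\label{thm:surface}
The functions $S_{m,\ell}^n$, $0 \le m \le n$, $1 \le \ell \le \dim \CH_m^d$, belong to
$\Pi_n(\partial\VV^{d+1})$ and form an orthogonal basis of $\CV_n(\partial\VV^{d+1})$. They satisfy
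$\la S_{m,\ell}^n, S_{m',\ell'}^{n'} \ra_w = h_m^n \delta_{n,n'} \delta_{m,m'} \delta_{\ell,\ell'}$
with
$$
   h_m^n = c_w\, \omega_d \int_S \big[q_{n-m}^{(m)}(t)\big]^2 |\phi(t)|^{2m+d-1} w(t)\, \d t > 0.
$$
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:main} with $\nu = \sigma/\omega_d$ and $v = c_w \omega_d |\phi|^{d-1} w$.
Lemma \ref{lem:harmonic} allows the choice $P_\ell^m = Y_\ell^m$, and then
$F_{m,\ell}^n = S_{m,\ell}^n$.
\end{proof}

The next two remarks concern conventions and are not used in the proof.

\begin{rem}
The Euclidean area element of $\partial\VV^{d+1}$ is $|\phi|^{d-1}\sqrt{1+(\phi')^2}\,\d\sigma\,\d t$
away from the zeros of $\phi$. To integrate against it, replace $w$ by $w\sqrt{1+(\phi')^2}$ in
\eqref{eq:ipw} and in the theorem.
\end{rem}

\begin{rem}
In \cite{OX}, polynomials on the surface are described both as restrictions and as classes modulo
$\|x\|^2 - \phi(t)^2$. The two descriptions agree. Write $x = (x',x_d)$. Every class contains a
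polynomial $A(x',t) + x_d B(x',t)$. If this vanishes on the surface, then it has two distinct roots
$x_d$ at each point of the open set $\{(x',t): \|x'\| < |\phi(t)|,\ t \in S\}$, whence $A = B = 0$.
\end{rem}

We illustrate the theorem with two examples from \cite{OX}, in which $S = (0,1)$,
$w(t) = t^\alpha (1-t)^\beta$ with $\beta > -1$, and $P_j^{(a,b)}$ is the Jacobi polynomial.

\subsection{Cone}
For $\phi(t) = t$ and $\alpha > -d$, the basis is
$$
   S_{m,\ell}^n(x,t) = P_{n-m}^{(\alpha+2m+d-1,\beta)}(1-2t)\, Y_\ell^m(x).
$$

\subsection{Paraboloid}
For $\phi(t) = \sqrt{t}$ and $\alpha > -\frac{d+1}{2}$, the basis is
$$
   S_{m,\ell}^n(x,t) = P_{n-m}^{(\alpha+m+\frac{d-1}{2},\beta)}(1-2t)\, Y_\ell^m(x).
$$
The dimension computation in \cite[Proposition 4.1]{OX} solves the equation of the surface for
$t^2$, so it needs a modification here and for the cylinder. Proposition \ref{prop:span} needs none.

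\section{Orthogonal structure in the solid of revolution}

With $U = \BB^d$, the set $\Omega$ is the solid
$$
   \VV^{d+1} = \{ (x,t) : \|x\| \le |\phi(t)|, \ t \in S \}.
$$
It has interior points, so $\Pi_n(\VV^{d+1})$ is the full space of polynomials of degree at most $n$
in $d+1$ variables. Let $w_2$ be a centrally symmetric weight function on $\BB^d$, normalized to have
integral one, and let $w_1 \ge 0$ be such that $|\phi|^d w_1$ is a weight function on $S$. Define
$$
  \la f, g \ra_W = b_W \int_{\VV^{d+1}} f g\, W \, \d x\, \d t, \qquad
     W(x,t) = w_1(t)\, w_2\left(\frac{x}{\phi(t)}\right),
$$
with $b_W$ chosen so that $\la 1,1 \ra_W = 1$. Let $q_j^{(m)}$ be an orthogonal polynomial of degree
$j$ for $|\phi|^{2m+d} w_1$ on $S$, and let $\{P_\kb^m\}$ be an orthonormal basis of $\CV_m(\BB^d)$
for $w_2$, labelled as usual by $\kb \in \mathbb{N}_0^d$ with $|\kb| = m$. Where $\phi(t) \ne 0$, put
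$$
   Q_{m,\kb}^n(x,t) = q_{n-m}^{(m)}(t)\, \phi(t)^m P_\kb^m\left(\frac{x}{\phi(t)}\right).
$$

\begin{thm}[{\cite[Theorem 5.1]{OX}}]\label{thm:solid}
The functions $Q_{m,\kb}^n$, $|\kb| = m \le n$, are polynomials and form an orthogonal basis of
$\CV_n(\VV^{d+1})$. They satisfy
$\la Q_{m,\kb}^n, Q_{m',\kb'}^{n'} \ra_W = h_m^n \delta_{n,n'} \delta_{m,m'} \delta_{\kb,\kb'}$
with
$$
   h_m^n = b_W \int_S \big[q_{n-m}^{(m)}(t)\big]^2 |\phi(t)|^{2m+d} w_1(t)\, \d t > 0.
$$
\end{thm}

\begin{proof}
For all but at most two values of $t$ we may substitute $x = \phi(t) u$, $\d x = |\phi(t)|^d \d u$.
This turns $\la \cdot,\cdot \ra_W$ into \eqref{eq:ip} with $\d\nu = w_2\, \d u$ and
$v = b_W |\phi|^d w_1$, and it turns $Q_{m,\kb}^n$ into $F_{m,\kb}^n$. Now apply
Theorem \ref{thm:main}.
\end{proof}

In the corresponding two examples from \cite{OX}, $S = (0,1)$ and $W$ is a constant multiple of
$t^\alpha (1-t)^\beta (\phi(t)^2 - \|x\|^2)^{\mu - \frac12}$, with $\beta > -1$ and $\mu > -\frac12$.
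The $P_\kb^m$ are then orthonormal for the normalized weight $(1-\|u\|^2)^{\mu-\frac12}$.

\subsection{Cone}
For $\phi(t) = t$ and $\alpha + 2\mu > -d$, the basis is
$$
  Q_{m,\kb}^n(x,t) = P_{n-m}^{(\alpha+2\mu+2m+d-1,\beta)}(1-2t)\, t^m P_\kb^m\left(\frac{x}{t}\right).
$$

\subsection{Paraboloid}
For $\phi(t) = \sqrt{t}$ and $\alpha + \mu > -\frac{d+1}{2}$, the basis is
$$
  Q_{m,\kb}^n(x,t) = P_{n-m}^{(\alpha+\mu+m+\frac{d-1}{2},\beta)}(1-2t)\, t^{\frac m2}
       P_\kb^m\left(\frac{x}{\sqrt{t}}\right).
$$

\section{Conclusion}

Both basis theorems of \cite{OX} follow from parity on the cross-section, the inclusion
$\phi^2\, \Pi_j \subset \Pi_{j+2}$, and Fubini's theorem. Neither the equation of the quadric nor its
rotational symmetry enters the proof of Theorem \ref{thm:main}, which therefore applies equally to
other symmetric cross-sections, such as the boundary of a cube.

\end{document}
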